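\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Prim}{Prim}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sp}{\mathcal S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Orbit integrals and multiplicities]
{Orbit integrals of traces and multiplicities in the spectrum of a crossed product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Archbold and an Huef which bounds the
multiplicity of an induced representation of $A\rtimes_\alpha G$ by the
accumulation of Haar measure along orbits, when $G$ acts freely on $\Prim A$.
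The proof rests on one exact computation of a Hilbert--Schmidt norm. The same
method gives a formula for the multiplicity, from which their two lower bounds
follow by Fatou's Lemma. We also recover their criteria for $A\rtimes_\alpha G$
to be a continuous-trace, Fell, bounded-trace, liminal or Type I algebra, in
the last two cases without assuming that $G$ is amenable.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha$ be a strongly continuous action of a second countable locally
compact group $G$ on a separable $C^*$-algebra $A$, and put
$B=A\rtimes_\alpha G$. The group acts on the spectrum $\hat A$ by
$s\cdot\sigma=\sigma\circ\alpha_{s^{-1}}$. \emph{We assume throughout that the
corresponding action on $\Prim A$ is free.} Then the action on $\hat A$ is free,
and the representation $\Ind\sigma$ of $B$ is irreducible for each
$\sigma\in\hat A$ \cite[Proposition~1.7]{EW}.

In \cite{AaH2}, Archbold and an Huef estimate the relative lower multiplicity
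$M_L(\Ind\pi,(\Ind\pi_n))$ in terms of $A$ and the action. Their principal
estimate is the upper bound \cite[Theorem~2.9]{AaH2}. Roughly, if the orbits of
the $\pi_n$ spend at most $M$ times as long near $\pi$ as the orbit of $\pi$
does, and $\pi$ has upper multiplicity $u$, then the multiplicity is at most
$\lfloor Mu\rfloor$. Our main purpose is to give a simple proof of this theorem
(Theorem~\ref{thm-upper}).

The proof in \cite{AaH2} has two stages. The first constructs an element of $B$
modelled on a rank-one projection in $\Ind\pi$, computes its traces with Duflo's
vector-valued Mercer theorem, and yields the bound $\lfloor M^2u\rfloor$. The
second uses this bound to pass to an ideal in which the orbits have a unique
limit, and then removes a factor $M$ by an excision lemma. The scheme originates
in the commutative case \cite{AaH1}, and both stages reappear in the later
treatment of groupoids by Hazlewood and an Huef \cite{HaH}.

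We keep from those papers the idea of testing the multiplicity against the trace
inequality of Archbold and Spielberg, but we change the test elements. The
Hilbert--Schmidt norm of an elementary tensor in $C_c(G,A)$ can be computed
exactly in every $\Ind\sigma$. Its square is a constant times an orbit integral
\begin{equation}\label{eq-T}
T_\sigma(a)=\int_G\tr\big((s\cdot\sigma)(a)\big)\,d\nu(s)\in[0,\infty]
\qquad(a\in A^+),
\end{equation}
where $\nu$ is right Haar measure. The time spent near $\pi$ enters
\eqref{eq-T} only once, so the bound $\lfloor Mu\rfloor$ comes out directly and
neither of the two stages is needed. This argument occupies \S\ref{sec-upper}.

The remaining sections show that the other principal results of \cite{AaH2} can
be obtained in the same way. In \S\ref{sec-lower} we prove that the integrals
\eqref{eq-T} determine the multiplicity, and deduce the lower bounds
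\cite[Theorems~2.1 and~3.5]{AaH2}. In \S\ref{sec-type} we obtain the five
characterisations in \cite[Theorems~3.4, 3.9, 3.10 and~3.12]{AaH2}. There the
passage from $B$ to $A$ is made by compressing operators, which removes the
amenability hypothesis from \cite[Theorem~3.4]{AaH2}. No result proved in
\cite{AaH1} or \cite{AaH2} is assumed.

\subsection*{Notation and preliminaries}
Let $\mu$ be a left Haar measure with modular function $\Delta$, and let
$\nu(E)=\mu(E^{-1})$. As in \cite{AaH2}, $\Ind\sigma$ acts on
$L^2(G,\HH_\sigma,\nu)$, its unitary part is
$(\lambda_t\zeta)(s)=\Delta(t)^{1/2}\zeta(t^{-1}s)$, and
\begin{equation}\label{eq-ind}
(\Ind\sigma(f)\zeta)(s)
=\int_G(s\cdot\sigma)(f(t^{-1}))\,\zeta(ts)\,\Delta(t)^{-1/2}\,d\nu(t)
\qquad(f\in C_c(G,A)).
\end{equation}
For $V\subset\hat A$ we put
\[
\nu_\sigma(V)=\nu(\{s\in G:s\cdot\sigma\in V\}),
\]
using outer measure if necessary. The function $\sigma\mapsto\tr\sigma(a)$ is
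lower semicontinuous for $a\in A^+$ \cite[3.5.9]{Dix}, so \eqref{eq-T} makes
sense. By right invariance, $T_\sigma$ and $\nu_\sigma$ depend only on the orbit
of $\sigma$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, which may be
infinite, and set $0\cdot\infty=0$.

Let $D$ be a $C^*$-algebra and $\phi$ a pure state associated with
$\rho\in\hat D$. For a weak$^*$ neighbourhood $N$ of $\phi$ and
$\sigma\in\hat D$, let $d(\sigma,N)$ be the supremum of the sizes of finite
orthonormal sets of vectors $\eta\in\HH_\sigma$ with
$\langle\sigma(\cdot)\eta,\eta\rangle\in N$. The multiplicities of \cite{A,AS}
are
\[
M_U(\rho)=\inf_N\limsup_{\sigma\to\rho}d(\sigma,N),\qquad
M_L(\rho,(\rho_n))=\inf_N\liminf_n d(\rho_n,N),
\]
where $\sigma=\rho$ is allowed in the first formula. They do not depend on
$\phi$, and $M_L(\rho,(\rho_n))\geq1$ if and only if $\rho_n\to\rho$.

The following general facts come from the work of Archbold, Somerset and
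Spielberg (see \cite[Theorem~4.3]{AS} and \cite[Theorems~2.4 and~2.5]{ASS}).
For completeness we prove them in Appendix~\ref{app}.

\begin{prop}\label{prop-trace}
Let $D$ be a $C^*$-algebra, $\rho\in\hat D$ and $(\rho_n)$ a sequence in $\hat D$.
\begin{enumerate}
\item For $m\in[0,\infty]$, we have $M_L(\rho,(\rho_n))\geq m$ if and only if
\[
\liminf_n\tr\rho_n(b)\geq m\tr\rho(b)\quad\text{for all }b\in D^+.
\]
\item If $M_U(\rho)=u<\infty$, then there are $a\in D^+$ and an open
neighbourhood $V$ of $\rho$ such that $1\leq\tr\sigma(a)\leq u$ for all
$\sigma\in V$.
\item If $\sigma_0,\dots,\sigma_k$ are distinct limits of $(\rho_n)$, then
$\liminf_n\tr\rho_n(b)\geq\sum_j\tr\sigma_j(b)$ for all $b\in D^+$.
\end{enumerate}
\end{prop}

\section{Measure accumulation and the upper bound on multiplicity}\label{sec-upper}

\begin{thm}[Archbold and an Huef]\label{thm-upper}
Suppose that $\hat A$ is Hausdorff. Let $\pi\in\hat A$ have locally closed orbit
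and $M_U(\pi)=u<\infty$, let $(\pi_n)$ be a sequence in $\hat A$, and let
$M\geq1$ be real. Assume that each open neighbourhood of $\pi$ contains an open
neighbourhood $U$ of $\pi$ for which
\[
\nu_{\pi_n}(U)\leq M\nu_\pi(U)\quad\text{for infinitely many }n.
\]
Then $M_L(\Ind\pi,(\Ind\pi_n))\leq\lfloor Mu\rfloor$.
\end{thm}

We need one lemma. It is a crossed-product form of the classical formula for the
Hilbert--Schmidt norm of a multiplication operator times a convolution operator
(see \cite[Chapter~4]{Sim}); computations of this kind are also familiar from
the theory of dual weights.

Let $\Sp$ be the set of real-valued $g\in C_c(G)$ with $\int g^2\,d\nu=1$. For
$g\in\Sp$ and $s\in G$, define an isometry
$W_s=W_s^g:\HH_\sigma\to L^2(G,\HH_\sigma,\nu)$ by
\begin{equation}\label{eq-W}
(W_s\xi)(r)=g(rs^{-1})\xi,\qquad\text{so that}\qquad
W_s^*\zeta=\int_Gg(r)\zeta(rs)\,d\nu(r).
\end{equation}

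\begin{lemma}\label{lem-HS}
For each $a\in A^+$ there exists $b\in B^+$ such that
$\tr\Ind\sigma(b)=T_\sigma(a)$ for all $\sigma\in\hat A$.
\end{lemma}

\begin{proof}
Fix $g\in\Sp$, and put $f(t)=\Delta(t)^{-1/2}g(t^{-1})a^{1/2}$ and $b=f^**f$. By
\eqref{eq-ind} and \eqref{eq-W},
\[
(\Ind\sigma(f)\zeta)(s)=(s\cdot\sigma)(a^{1/2})W_s^*\zeta.
\]
Sum the squared $L^2$-norms over an orthonormal basis of vectors $\zeta$. By
Tonelli's Theorem, and because $W_s$ is an isometry,
\[
\tr\Ind\sigma(b)
=\int_G\|(s\cdot\sigma)(a^{1/2})W_s^*\|_2^2\,d\nu(s)
=\int_G\|(s\cdot\sigma)(a^{1/2})\|_2^2\,d\nu(s)=T_\sigma(a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $m=M_L(\Ind\pi,(\Ind\pi_n))$. By Proposition~\ref{prop-trace}(2), choose
$a\in A^+$ and an open neighbourhood $V$ of $\pi$ on which
$1\leq\tr\sigma(a)\leq u$. Let $U\subset V$ be open, let $(e_k)$ be an increasing
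approximate identity for the ideal of $A$ with spectrum $U$, and put
$a_k=a^{1/2}e_ka^{1/2}$. Then $\tr\sigma(a_k)$ is zero for $\sigma\notin U$ and
increases to $\tr\sigma(a)\in[1,u]$ for $\sigma\in U$. By Lemma~\ref{lem-HS} and
Proposition~\ref{prop-trace}(1),
\[
m\,T_\pi(a_k)\leq\liminf_nT_{\pi_n}(a_k)\leq u\liminf_n\nu_{\pi_n}(U).
\]
Monotone convergence gives $\lim_kT_\pi(a_k)\geq\nu_\pi(U)$, and so
\begin{equation}\label{eq-main}
m\,\nu_\pi(U)\leq u\liminf_n\nu_{\pi_n}(U)
\quad\text{for every open }U\subset V.
\end{equation}

To divide by $\nu_\pi(U)$ we need it to be finite, and this follows by the usual
category argument. The orbit $G\cdot\pi$ is locally compact Hausdorff and $G$ is
$\sigma$-compact. By Baire's Theorem there is a compact $K\subset G$ such that
$K\cdot\pi$ has an interior point relative to $G\cdot\pi$. After translating $K$
we may take this point to be $\pi$. Shrink $V$ so that
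$V\cap G\cdot\pi\subset K\cdot\pi$. By freeness, $\nu_\pi(V)\leq\nu(K)<\infty$.

Now take $U\subset V$ as in the hypothesis. Then $0<\nu_\pi(U)<\infty$, and
\eqref{eq-main} gives $m\,\nu_\pi(U)\leq uM\nu_\pi(U)$. Thus $m$ is an integer
not exceeding $Mu$.
\end{proof}

\begin{remark}
The assumptions that $\hat A$ is Hausdorff and $G\cdot\pi$ is locally closed
served only to produce a neighbourhood $V$ of $\pi$ with $\nu_\pi(V)<\infty$.
The theorem therefore holds whenever such a neighbourhood exists.
\end{remark}

\section{A formula for the multiplicity and strength of convergence}\label{sec-lower}

We next show that nothing is lost by testing only with orbit integrals.

\begin{thm}\label{thm-formula}
Let $\pi\in\hat A$ and let $(\pi_n)$ be a sequence in $\hat A$. Then
$M_L(\Ind\pi,(\Ind\pi_n))$ is the largest $m\in[0,\infty]$ such that
\begin{equation}\label{eq-formula}
\liminf_nT_{\pi_n}(a)\geq m\,T_\pi(a)\quad\text{for all }a\in A^+.
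\end{equation}
\end{thm}

For the proof we go back from $B$ to $A$ by the standard slice maps of the
regular representation. Identity \eqref{eq-slice} below is an operator form of
the vector-state calculation in the proof of \cite[Theorem~2.1]{AaH2}. For
$g\in\Sp$ put $\kappa_g=\int|g|\Delta^{1/2}\,d\nu$.

\begin{lemma}\label{lem-slice}
For each $g\in\Sp$ there is a positive linear contraction $E_g:B\to A$ such that
\begin{equation}\label{eq-slice}
(s\cdot\sigma)(E_g(b))=W_s^*\Ind\sigma(b)W_s
\qquad(b\in B,\ s\in G,\ \sigma\in\hat A).
\end{equation}
Moreover, for $b\in B^+$ and $\sigma\in\hat A$,
\begin{equation}\label{eq-sup}
\tr\Ind\sigma(b)=\sup_{g\in\Sp}\kappa_g^{-2}\,T_\sigma(E_g(b)).
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_c(G,A)$, substituting \eqref{eq-W} into \eqref{eq-ind} gives
\eqref{eq-slice} with
\[
E_g(f)=\int_G\int_Gg(r)g(tr)\Delta(t)^{-1/2}\alpha_{r^{-1}}(f(t^{-1}))
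\,d\nu(t)\,d\nu(r)\in A.
\]
Taking the supremum of norms over $\sigma$ in \eqref{eq-slice} shows that
$\|E_g(f)\|\leq\|f\|_B$. So $E_g$ extends to $B$. The extension satisfies
\eqref{eq-slice} and is therefore positive.

The operator $R_g=\int g(r)\Delta(r)^{1/2}\lambda_{r^{-1}}\,d\nu(r)$ has norm at
most $\kappa_g$, and $(R_g\zeta)(s)=W_s^*\zeta$. With $Y=\Ind\sigma(b^{1/2})$,
Tonelli's Theorem gives
\[
T_\sigma(E_g(b))=\int_G\|W_s^*Y\|_2^2\,d\nu(s)=\|R_gY\|_2^2
\leq\kappa_g^2\tr\Ind\sigma(b).
\]
If $g\geq0$ and the support of $g$ shrinks to the identity $e$, then
$\kappa_g^{-1}R_g\to1$ strongly. Since $\|\cdot\|_2$ is lower semicontinuous for
strong convergence, \eqref{eq-sup} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
By Lemma~\ref{lem-HS} and Proposition~\ref{prop-trace}(1), the number
$M_L(\Ind\pi,(\Ind\pi_n))$ satisfies \eqref{eq-formula}. Conversely, suppose that
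$m$ satisfies \eqref{eq-formula}. For $b\in B^+$ and $g\in\Sp$, \eqref{eq-sup}
gives
\[
\liminf_n\tr\Ind\pi_n(b)\geq\kappa_g^{-2}\liminf_nT_{\pi_n}(E_g(b))
\geq m\,\kappa_g^{-2}T_\pi(E_g(b)).
\]
The supremum of the right-hand side over $g$ is $m\tr\Ind\pi(b)$. Hence
$M_L(\Ind\pi,(\Ind\pi_n))\geq m$ by Proposition~\ref{prop-trace}(1).
\end{proof}

The first corollary is \cite[Theorem~2.1]{AaH2}, which refines the theorem of
Archbold and Deicke on $k$-times convergence \cite[Theorem~2.3]{AD}. The use of
disjoint translates of a compact set comes from those papers.

\begin{cor}\label{cor-ktimes}
Let $\pi\in\hat A$, let $(\pi_n)$ be a sequence in $\hat A$, and let
$(t_n^{(1)}),\dots,(t_n^{(k)})$ be sequences in $G$ with
$t_n^{(j)}(t_n^{(i)})^{-1}\to\infty$ whenever $i<j$. Then
\[
M_L(\Ind\pi,(\Ind\pi_n))\geq\sum_{j=1}^kM_L(\pi,(t_n^{(j)}\cdot\pi_n)).
\]
\end{cor}

\begin{proof}
Call the sum $m$. Let $a\in A^+$ and let $K\subset G$ be compact. For large $n$
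the sets $Kt_n^{(j)}$ are disjoint, so
\[
T_{\pi_n}(a)\geq\sum_{j=1}^k\int_K
\tr\big((t_n^{(j)}\cdot\pi_n)(\alpha_{s^{-1}}(a))\big)\,d\nu(s).
\]
By Fatou's Lemma and Proposition~\ref{prop-trace}(1),
\[
\liminf_nT_{\pi_n}(a)\geq m\int_K\tr\pi(\alpha_{s^{-1}}(a))\,d\nu(s).
\]
Letting $K$ increase to $G$ gives \eqref{eq-formula}.
\end{proof}

The second is \cite[Theorem~3.5]{AaH2}.

\begin{cor}
Let $\sigma_0,\dots,\sigma_k$ be distinct limits of a sequence $(\pi_n)$ in
$\hat A$, with $\sigma_0\in\overline{G\cdot\sigma_j}$ for every $j$. Then
$M_L(\Ind\sigma_0,(\Ind\pi_n))\geq k+1$.
\end{cor}

\begin{proof}
Let $a\in A^+$. Since $\hat A$ is second countable, Fatou's Lemma shows that
$\sigma\mapsto T_\sigma(a)$ is lower semicontinuous. It is constant on orbits, so
$T_{\sigma_j}(a)\geq T_{\sigma_0}(a)$. By Fatou's Lemma and
Proposition~\ref{prop-trace}(3),
\[
\liminf_nT_{\pi_n}(a)\geq\sum_{j=0}^kT_{\sigma_j}(a)\geq(k+1)T_{\sigma_0}(a),
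\]
and Theorem~\ref{thm-formula} applies.
\end{proof}

\section{Type I properties of the crossed product}\label{sec-type}

A set $N\subset\hat A$ is \emph{wandering} if
$\{s:s\cdot N\cap N\neq\emptyset\}$ is relatively compact. The action is
\emph{Cartan} if each point has a wandering neighbourhood. An action on a locally
compact Hausdorff space is \emph{proper} if all compact sets are wandering. The
action is \emph{integrable} if $\sup_{\sigma\in N}\nu_\sigma(N)<\infty$ for each
compact $N$. Since $\nu_\sigma$ depends only on the orbit, this supremum may
equally be taken over all $\sigma\in\hat A$.

\begin{thm}\label{thm-type}
The crossed product $B$
\begin{enumerate}
\item is Type I if and only if $A$ is Type I and all orbits in $\hat A$ are
locally closed;
\item is liminal if and only if $A$ is liminal and all orbits are closed;
\item has bounded trace if and only if $A$ has bounded trace, the action on
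$\hat A$ is integrable and all orbits are locally closed;
\item has continuous trace if and only if $A$ has continuous trace and the action
on $\hat A$ is proper;
\item is a Fell algebra if and only if $A$ is a Fell algebra, the action on
$\hat A$ is Cartan and $\hat A$ is covered by invariant open Hausdorff sets.
\end{enumerate}
\end{thm}

This is proved in \cite[\S3]{AaH2}, with $G$ amenable in (1) and (2). When $A$ is
assumed to have the property in question, (3) goes back to \cite{AD}, and (4) to
Green \cite{G1}, Raeburn and Rosenberg \cite{RR}, Olesen and Raeburn \cite{OR}
and Deicke \cite{D}. Like \cite{AaH2}, we use the classical description of the
spectrum, which combines \cite[Theorem~1]{Gli}, \cite[Theorems~6.3 and~8.1]{Tak}
and \cite[Theorem~24]{G2}.

\begin{thm}[Glimm, Takesaki and Green]\label{thm-classical}
Suppose that $A$ is Type I. Then $B$ is Type I if and only if all orbits in
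$\hat A$ are locally closed. In that case $\Ind$ induces a homeomorphism
$\hat A/G\to\hat B$.
\end{thm}

Recall that a separable $C^*$-algebra $D$ is Type I, is liminal, has bounded
trace or has continuous trace if and only if for each $\rho\in\hat D$ there is
$b\in D^+$ with $\rho(b)\neq0$ such that, respectively,
\begin{itemize}
\item[(a)] $\rho(b)$ is compact;
\item[(b)] $\tau(b)$ is compact for all $\tau\in\hat D$;
\item[(c)] $\tau\mapsto\tr\tau(b)$ is bounded on $\hat D$;
\item[(d)] $\tau\mapsto\tr\tau(b)$ is finite and continuous on $\hat D$.
\end{itemize}
For (a) see \cite[9.1]{Dix}. In the other cases this restates the definition:
the elements concerned span an ideal, and an ideal is dense exactly when no
irreducible representation annihilates it.

\begin{prop}\label{prop-descent}
If $B$ is Type I, is liminal, has bounded trace or has continuous trace, then the
same is true of $A$.
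\end{prop}

\begin{proof}
Choose an orthonormal basis $(g_i)$ of $L^2(G,\nu)$ in $\Sp$. Then
$L^2(G,\HH_\sigma,\nu)$ is the orthogonal sum of the ranges of the $W_e^{g_i}$,
so \eqref{eq-slice} gives
\begin{equation}\label{eq-sum}
\tr\Ind\sigma(b)=\sum_i\tr\sigma(E_{g_i}(b))\qquad(b\in B^+,\ \sigma\in\hat A).
\end{equation}
In particular the sets $\{\sigma:\Ind\sigma(b)\neq0\}$ are open, so $\Ind$ is
continuous.

Given $\pi\in\hat A$, choose $b$ as in (a), (b), (c) or (d) for $\rho=\Ind\pi$.
By \eqref{eq-sum}, some $a=E_{g_i}(b)$ has $\pi(a)\neq0$. Since $\sigma(a)$ is a
compression of $\Ind\sigma(b)$, properties (a), (b) and (c) pass from $b$ to $a$.
In case (d), the sum in \eqref{eq-sum} is finite and continuous in $\sigma$,
while $\tr\sigma(a)$ and the sum of the other terms are both lower
semicontinuous. Hence both are continuous (this is the device of
\cite[4.4.2]{Dix}).
\end{proof}

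\begin{proof}[Proof of Theorem~\ref{thm-type}]
Part (1) follows from Proposition~\ref{prop-descent} and
Theorem~\ref{thm-classical}. In (2)--(4), either side of the equivalence implies
the conditions in (1), because proper actions have closed orbits. So we may
identify $\hat B$ with $\hat A/G$. Part (2) now follows from
Proposition~\ref{prop-descent}, since a Type I algebra is liminal exactly when
the points of its spectrum are closed.

\emph{Sufficiency in \textup{(3)} and \textup{(4)}.} Given $\pi\in\hat A$, choose
$c\in A^+$ satisfying (c) or (d), respectively, with $\|\pi(c)\|>1$. Put
$a=(c-1)_+$ and $F(\sigma)=\tr\sigma(a)$. Then $F(\pi)>0$, and $F$ vanishes off
the compact set $N=\{\sigma:\|\sigma(c)\|\geq1\}$. Since $0\leq a\leq c$, the
function $F$ is bounded in the first case and, by the semicontinuity argument
above, continuous in the second. Lemma~\ref{lem-HS} gives $b\in B^+$ with
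\[
\tr\Ind\sigma(b)=\int_GF(s\cdot\sigma)\,d\nu(s),
\]
and in particular $\Ind\pi(b)\neq0$. For an integrable action this function of
$\sigma$ is bounded by $\|F\|_\infty\sup_\sigma\nu_\sigma(N)$. For a proper
action it is finite and continuous, since for $\sigma$ in a compact set the
integrand is supported in a fixed compact subset of $G$. Thus $b$ satisfies (c)
or (d) on $\hat B=\hat A/G$.

\emph{Necessity in \textup{(3)}.} Only integrability remains. For each $\pi$, the
proof of Proposition~\ref{prop-descent} gives $a=E_g(b)$ with $\pi(a)\neq0$ and
$b$ satisfying (c). By \eqref{eq-sup}, $\sup_\sigma T_\sigma(a)<\infty$. If $N$
is compact, then some finite sum $a'$ of positive multiples of such elements has
$\tr\sigma(a')>1$ on $N$. Hence
$\sup_\sigma\nu_\sigma(N)\leq\sup_\sigma T_\sigma(a')<\infty$.

\emph{Necessity in \textup{(4)}.} Both $A$ and $B$ have continuous trace, so
$\hat A$ and $\hat A/G$ are Hausdorff. We follow the idea of \cite{G1}. If the
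action is not proper, there are sequences with $\pi_n\to\pi$,
$s_n\cdot\pi_n\to\sigma$ and $s_n\to\infty$. Then $\sigma=t\cdot\pi$ for some
$t$. Corollary~\ref{cor-ktimes}, with $t_n^{(1)}=e$ and $t_n^{(2)}=t^{-1}s_n$,
gives $M_L(\Ind\pi,(\Ind\pi_n))\geq2$. This contradicts
Proposition~\ref{prop-trace}(1) for any $b$ satisfying (d) with
$\Ind\pi(b)\neq0$.

\emph{Part \textup{(5)}.} As in \cite{AaH2}, we localise (4). A $C^*$-algebra has
continuous trace exactly when it is Fell with Hausdorff spectrum
\cite[4.5.3, 4.5.4]{Dix}, and it is Fell exactly when the spectra of its
continuous-trace ideals cover its spectrum (see \cite[Corollary~3.4]{ASo}).

If $B$ is Fell then it is Type I and $\hat B=\hat A/G$, so each ideal of $B$ is
$J\rtimes_\alpha G$ for an invariant ideal $J$ of $A$. By (4), $\hat A$ is
covered by invariant open sets $\hat J$ such that $J$ has continuous trace and
$G$ acts properly on $\hat J$. This gives all three conditions.

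Conversely, assume them. Each point of $\hat A$ has an open wandering
neighbourhood $U$ for which $G\cdot U$ is Hausdorff. The ideal $J$ with spectrum
$G\cdot U$ then has continuous trace. The action on $G\cdot U$ is proper, because
a finite union of translates of $U$ is wandering. By (4), $J\rtimes_\alpha G$ has
continuous trace. These ideals $J$ span a dense subspace of $A$, so the
$J\rtimes_\alpha G$ span a dense subspace of $B$, and $B$ is Fell.
\end{proof}

\appendix
\section{Multiplicity and traces}\label{app}

The argument below uses only standard properties of pure states; the results are
those of \cite{AS,ASS}.

\begin{proof}[Proof of Proposition~\ref{prop-trace}]
Let $\sigma_0,\dots,\sigma_k\in\hat D$ be distinct, let
$m_j=M_L(\sigma_j,(\rho_n))$, and let $b\in D^+$. Choose a finite orthonormal set
in each $\HH_{\sigma_j}$. List all these vectors as $\xi_1,\dots,\xi_p$, with
$\xi_i\in\HH_{\sigma_{j(i)}}$, and let $\phi_i$ be the pure state given by
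$\xi_i$. Kadison transitivity \cite[2.8.3]{Dix} provides a self-adjoint $y\in D$
with $\sigma_{j(i)}(y)\xi_i=i\,\xi_i$ for $i=1,\dots,p$. Put $c_i=f_i(y)$, where
$f_i:\mathbb R\to[0,1]$ is continuous, is supported in $(i-\frac12,i+\frac12)$
and has $f_i(i)=1$. Then $\phi_i(c_ibc_i)=\phi_i(b)$. Also $\sum_ic_i^2\leq1$, so
\[
\tr\rho_n(b)\geq\sum_i\tr\rho_n(c_ibc_i).
\]
If $0<r<\phi_i(b)$, then $N=\{\psi:\operatorname{Re}\psi(c_ibc_i)>r\}$ is a
neighbourhood of $\phi_i$, and $\tr\rho_n(c_ibc_i)\geq r\,d(\rho_n,N)$. Hence
$\liminf_n\tr\rho_n(b)\geq\sum_im_{j(i)}\phi_i(b)$. Enlarging the orthonormal
sets gives
\[
\liminf_n\tr\rho_n(b)\geq\sum_jm_j\tr\sigma_j(b).
\]
This proves (3) and the ``only if'' part of (1).

Now let $\phi=\langle\rho(\cdot)\xi,\xi\rangle$ with $\|\xi\|=1$, and let $N$ be
a weak$^*$ neighbourhood of $\phi$. We claim that there is $c\in D$ with
\begin{equation}\label{eq-rank}
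0\leq c\leq1,\qquad\phi(c)=1,\qquad
\rk\sigma(c)\leq d(\sigma,N)\quad(\sigma\in\hat D).
\end{equation}
We may suppose that
$N=\{\psi:|\psi(x_i)-\phi(x_i)|<\epsilon,\ 1\leq i\leq p\}$. Extend states and
representations to the unitisation. Since $\phi$ is pure, we can write
$x_i-\phi(x_i)1=y_i+z_i^*$ with $\phi(y_i^*y_i)=\phi(z_i^*z_i)=0$
\cite[2.9.1]{Dix}. Put $w=\sum_i(y_i^*y_i+z_i^*z_i)$ and $\delta=\epsilon^2/9$.
By the Cauchy--Schwarz inequality, each state $\psi$ with $\psi(w)\leq\delta$
lies in $N$. Let $c_0=(1-w/\delta)_+$. Each unit vector $\eta$ in the range of
$\sigma(c_0)$ has $\langle\sigma(w)\eta,\eta\rangle\leq\delta$, so
$\rk\sigma(c_0)\leq d(\sigma,N)$. Also $\rho(c_0)\xi=\xi$, because
$\rho(w)\xi=0$. By transitivity there is a positive contraction $h\in D$ with
$\rho(h)\xi=\xi$, and $c=hc_0h$ satisfies \eqref{eq-rank}.

If the trace inequality in (1) holds, then for every $N$ we obtain
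\[
\liminf_nd(\rho_n,N)\geq\liminf_n\tr\rho_n(c)\geq m\tr\rho(c)\geq m,
\]
which completes (1). For (2), choose $N$ and an open neighbourhood $V_0$ of
$\rho$ on which $d(\sigma,N)\leq u$, and take $c$ as in \eqref{eq-rank}. Put
$a=\min(2c,1)$ and $V=\{\sigma\in V_0:\|\sigma(c)\|>1/2\}$. Then $V$ is an open
neighbourhood of $\rho$, and for $\sigma\in V$ the positive operator $\sigma(a)$
has norm one and rank at most $u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R.J. Archbold, \emph{Upper and lower multiplicity for irreducible
representations of $C^*$-algebras}, Proc. London Math. Soc. \textbf{69} (1994),
121--143.

\bibitem{AD} R.J. Archbold and K. Deicke, \emph{Bounded trace $C^*$-algebras and
integrable actions}, Math. Z. \textbf{250} (2005), 393--410.

\bibitem{AaH1} R.J. Archbold and A. an Huef, \emph{Strength of convergence in the
orbit space of a transformation group}, J. Funct. Anal. \textbf{235} (2006),
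90--121.

\bibitem{AaH2} R.J. Archbold and A. an Huef, \emph{Strength of convergence and
multiplicities in the spectrum of a $C^*$-dynamical system}, Proc. London Math.
Soc. \textbf{96} (2008), 545--581. Theorem numbers refer to the April 2007
revision of arXiv:math/0612296.

\bibitem{ASo} R.J. Archbold and D.W.B. Somerset, \emph{Transition probabilities
and trace functions for $C^*$-algebras}, Math. Scand. \textbf{73} (1993),
81--111.

\bibitem{ASS} R.J. Archbold, D.W.B. Somerset and J.S. Spielberg, \emph{Upper
multiplicity and bounded trace ideals in $C^*$-algebras}, J. Funct. Anal.
\textbf{146} (1997), 430--463.

\bibitem{AS} R.J. Archbold and J.S. Spielberg, \emph{Upper and lower multiplicity
for irreducible representations of $C^*$-algebras. II}, J. Operator Theory
\textbf{36} (1996), 201--231.

\bibitem{D} K. Deicke, \emph{Pointwise unitary coactions on $C^*$-algebras with
continuous trace}, J. Operator Theory \textbf{43} (2000), 295--327.

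\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{EW} S. Echterhoff and D.P. Williams, \emph{Inducing primitive ideals},
Trans. Amer. Math. Soc. \textbf{360} (2008), 6113--6129.

\bibitem{Gli} J. Glimm, \emph{Locally compact transformation groups}, Trans.
Amer. Math. Soc. \textbf{101} (1961), 124--138.

\bibitem{G1} P. Green, \emph{$C^*$-algebras of transformation groups with smooth
orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

\bibitem{G2} P. Green, \emph{The local structure of twisted covariance algebras},
Acta Math. \textbf{140} (1978), 191--250.

\bibitem{HaH} R. Hazlewood and A. an Huef, \emph{Strength of convergence in the
orbit space of a groupoid}, arXiv:1006.3115.

\bibitem{OR} D. Olesen and I. Raeburn, \emph{Pointwise unitary automorphism
groups}, J. Funct. Anal. \textbf{93} (1990), 278--309.

\bibitem{RR} I. Raeburn and J. Rosenberg, \emph{Crossed products of
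continuous-trace $C^*$-algebras by smooth actions}, Trans. Amer. Math. Soc.
\textbf{305} (1988), 1--45.

\bibitem{Sim} B. Simon, \emph{Trace ideals and their applications}, second
edition, Amer. Math. Soc., Providence, 2005.

\bibitem{Tak} M. Takesaki, \emph{Covariant representations of $C^*$-algebras and
their locally compact automorphism groups}, Acta Math. \textbf{119} (1967),
273--303.

\end{thebibliography}
\end{document}
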